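\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{{\mathscr L}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof for the one-dimensional IBVP]{A short proof of well-posedness for one-dimensional initial--boundary value problems with bounded nearly incompressible vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Dovetta, Marconi and Spinolo for the transport equation on an interval. The velocity is nearly incompressible and only bounded, it may change sign, and its density may vanish. Uniqueness follows from the observation that the potential of a solution with zero data maps the inflow boundary onto a Lebesgue negligible set. Existence follows from the Hahn--Banach Theorem. The proof uses neither characteristic curves nor an approximation of the velocity. We also recover the comparison principle and the trace renormalization property.
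\end{abstract}

\maketitle

\section{Introduction and main results}

By the results of DiPerna--Lions~\cite{DiPernaLions} and Ambrosio~\cite{Ambrosio}, the Cauchy problem for the transport equation is well posed when the velocity has Sobolev or $BV$ regularity and its divergence is suitably controlled. In applications to conservation laws the control on the divergence is often replaced by near incompressibility, see De Lellis~\cite{DL07}. The corresponding initial-boundary value problems are studied in~\cite{Boyer,CCS17,CDS}, and the examples in~\cite{CDS} show that in several space dimensions uniqueness can fail if the velocity is not $BV$ up to the boundary.

In one space dimension no differentiability is needed. For the Cauchy problem we refer to Bouchut--James~\cite{BJ}, Panov~\cite{Panov} and Gusev~\cite{Gusev}. For the initial-boundary value problem the result is due to Dovetta, Marconi and Spinolo~\cite{DMS}. When the velocity changes sign, their proof constructs a monotone family of weak characteristic curves, selects the relevant boundary points by means of monotone envelopes, and shows that the potential of every solution is given by an explicit formula. The purpose of this note is to prove the same theorem without any of these constructions.

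Throughout, $T>0$, $]\alpha,\beta[$ is a bounded interval and $\Omega:=\,]0,T[\times]\alpha,\beta[$.

\begin{definition}\label{d:ni}
A vector field $b\in L^\infty(\Omega)$ is \emph{nearly incompressible} with density $\rho\in L^\infty(\Omega)$ if $\rho\ge0$ a.e.\ and $\partial_t\rho+\partial_x[b\rho]=0$ in the sense of distributions on $\Omega$.
\end{definition}

The problem under study is
\begin{equation}\label{e:ibvp}
\begin{cases}
\partial_t[\rho\theta]+\partial_x[b\rho\theta]=0 & \text{on }\Omega\\
\theta(t,\alpha)=\bar\theta(t) & \text{if } b(t,\alpha)>0\\
\theta(t,\beta)=\underline\theta(t) & \text{if } b(t,\beta)<0\\
\theta(0,\cdot)=\theta_0 .
\end{cases}
\end{equation}
The initial and boundary conditions are understood through normal traces, exactly as in~\cite{DMS}, see Definition~\ref{d:ibvp} below. The following is~\cite[Theorem 1.2]{DMS}.

\begin{theorem}\label{t:main}
Let $b\in L^\infty(\Omega)$ be nearly incompressible with density $\rho$, and let $\bar\theta,\underline\theta\in L^\infty(]0,T[)$ and $\theta_0\in L^\infty(]\alpha,\beta[)$. Then~\eqref{e:ibvp} has a solution $\theta\in L^\infty(\Omega)$, in the sense of Definition~\ref{d:ibvp}, such that
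\begin{equation}\label{e:max}
\|\theta\|_{L^\infty}\le\max\{\|\bar\theta\|_{L^\infty},\|\theta_0\|_{L^\infty},\|\underline\theta\|_{L^\infty}\}.
\end{equation}
Any two solutions $\theta_1,\theta_2\in L^\infty(\Omega)$ of~\eqref{e:ibvp} satisfy $\rho\theta_1=\rho\theta_2$ a.e.\ on $\Omega$.
\end{theorem}

We make two remarks. First, the proof below uses the boundedness of $b$ only through the condition $b\rho\in L^\infty(\Omega)$. Second, although we have no representation formula, we still obtain the two by-products which are derived in~\cite{DMS} from the construction of characteristics. They are the trace renormalization property, see Theorem~\ref{t:renorm}, and the following comparison principle.

\begin{corol}\label{c:comp}
In the setting of Theorem~\ref{t:main}, let $\theta_1$ and $\theta_2$ be solutions whose data satisfy $\bar\theta_1\ge\bar\theta_2$, $\underline\theta_1\ge\underline\theta_2$ and $\theta_{0,1}\ge\theta_{0,2}$. Then $\rho\theta_1\ge\rho\theta_2$ a.e.\ on $\Omega$.
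\end{corol}

We now describe the idea of the proof and its sources. Let $\theta$ be a solution with zero data and let $P$ be its potential, that is $\partial_xP=\rho\theta$ and $\partial_tP=-b\rho\theta$. Panov's method~\cite{Panov} is to use functions of $P$ as test functions in the equation for $\rho$. As shown in~\cite[\S6.3]{DMS}, this gives uniqueness when $b\ge0$, because then $P$ vanishes on the inflow boundary. If $b$ changes sign, $P$ might a priori vary on the outflow boundary and so take nonzero values on the inflow boundary. This is the obstruction pointed out in~\cite[Remark 6.3]{DMS}.

The new observation is that these values need not be computed. The tangential derivative of $P$ vanishes on the inflow boundary, so the values form a negligible set $N\subseteq\R$. No mass enters the region $\{P\notin N\}$, and hence $\rho=0$ there. On the region $\{P\in N\}$ we have $\partial_xP=0$, because $N$ is negligible. In both regions $\rho\theta=0$. The comparison between the image of a measure under a potential and the Lebesgue measure is in the spirit of the weak Sard property of Alberti, Bianchini and Crippa~\cite{ABC}, although we use none of their results.

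For existence, \cite{DMS} offers a second proof by anisotropic mollification, based on~\cite{CCS17,DL07}. We use instead the classical principle that an a priori estimate for the adjoint problem yields a weak solution, see for instance Friedrichs~\cite{Friedrichs} for the $L^2$ setting. An $L^1$ estimate gives existence and~\eqref{e:max} at once.

\subsection*{Outline}
In \S\ref{s:prel} we record two standard lemmas and define solutions. In \S\ref{s:main} we prove Theorem~\ref{t:main}. Section~\ref{s:cons}, which is not needed for Theorem~\ref{t:main}, contains Corollary~\ref{c:comp} and the trace renormalization property.

\subsection*{Notation}
\begin{itemize}
\item $L\psi:=\partial_t\psi+b\,\partial_x\psi$;
\item $\mathrm{Lip}(\bar\Omega)$: the Lipschitz continuous functions on the closure of $\Omega$;
\item $s$: the arc length on $\partial\Omega$, oriented so that the vertices $(0,\alpha)$, $(T,\alpha)$, $(T,\beta)$, $(0,\beta)$ are met in this order. On $\partial\Omega$, ``a.e.'' refers to $ds$;
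\item $\Leb^1$: the Lebesgue measure on $\R$; \ $\one_E$: the characteristic function of $E$;
\item $u^\pm:=\max\{\pm u,0\}$, so that $u=u^+-u^-$.
\end{itemize}
We always work with Borel representatives of measurable functions.

\section{Preliminary results}\label{s:prel}

\subsection{Critical values of Lipschitz functions}

\begin{lemma}\label{l:sard}
Let $u$ be a real-valued Lipschitz function on a compact interval $I$, and let $E\subseteq I$ be a Borel set. Then $u'=0$ a.e.\ on $E$ if and only if $\Leb^1(u(E))=0$.
\end{lemma}
\begin{proof}
The one-dimensional Area Formula~\cite[\S3.3.2]{EG} states that
\[
\int_E|u'(z)|\,dz=\int_\R\#\{z\in E:\ u(z)=y\}\,dy .
\]
The integrand on the right is nonzero exactly on $u(E)$.
\end{proof}

\subsection{Potentials and normal traces}
Consider a function $\theta\in L^\infty(\Omega)$ such that
\begin{equation}\label{e:weak}
\int_\Omega\rho\theta\,L\phi\,dx\,dt=0\qquad\text{for every }\phi\in C^\infty_c(\Omega).
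\end{equation}
This says that the bounded field $(-b\rho\theta,\rho\theta)$ is curl free on the rectangle $\Omega$. By the Poincar\'e Lemma there is a unique $Q_\theta\in\mathrm{Lip}(\bar\Omega)$ such that
\begin{equation}\label{e:pot}
\partial_xQ_\theta=\rho\theta,\qquad\partial_tQ_\theta=-b\rho\theta,\qquad Q_\theta(0,\alpha)=0 .
\end{equation}
We denote its tangential derivative by $\tau_\theta:=\partial_sQ_\theta\in L^\infty(\partial\Omega)$. The next lemma shows that $\tau_\theta$ is the outward normal trace of $(\rho\theta,b\rho\theta)$, a fact also used in~\cite[\S3.2]{DMS}.

\begin{lemma}\label{l:green}
If $\theta\in L^\infty(\Omega)$ satisfies~\eqref{e:weak}, then
\begin{equation}\label{e:green}
\int_\Omega\rho\theta\,L\psi\,dx\,dt=\int_{\partial\Omega}\psi\,\tau_\theta\,ds\qquad\text{for every }\psi\in\mathrm{Lip}(\bar\Omega).
\end{equation}
\end{lemma}
\begin{proof}
Equality~\eqref{e:green} is the case $u=Q_\theta$ of
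\[
\int_\Omega(\partial_xu\,\partial_t\psi-\partial_tu\,\partial_x\psi)\,dx\,dt=\int_{\partial\Omega}\psi\,\partial_su\,ds ,
\]
which for smooth $u$ and $\psi$ is Green's formula. By extension and mollification, every function in $\mathrm{Lip}(\bar\Omega)$ is a uniform limit of smooth functions with equibounded gradients. Along such a sequence the gradients converge weakly$^*$ in $L^\infty(\Omega)$ and the tangential derivatives converge weakly$^*$ in $L^\infty(\partial\Omega)$. We can therefore pass to the limit first in $u$, with $\psi$ smooth, and then in $\psi$.
\end{proof}

By Definition~\ref{d:ni}, the function $\theta\equiv1$ satisfies~\eqref{e:weak}. We write $Q$ for its potential and $\tau:=\partial_sQ$ for its trace, and we define the \emph{inflow boundary}
\[
\Gamma:=\{(t,x)\in\partial\Omega:\ \tau(t,x)<0\}.
\]
Since $\partial_xQ=\rho\ge0$ and $Q$ is continuous, $Q(t,\cdot)$ is non-decreasing for every $t\in[0,T]$. Hence
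\begin{equation}\label{e:sign}
\tau\le0\ \text{ a.e.\ on the side }\{t=0\},\qquad\tau\ge0\ \text{ a.e.\ on the side }\{t=T\}.
\end{equation}

\subsection{Distributional formulation of the problem~\eqref{e:ibvp}}
For $\theta$ satisfying~\eqref{e:weak}, the traces used in~\cite{CCS17,DMS} are the unique bounded functions such that
\[
\int_\Omega\rho\theta\,L\psi\,dx\,dt=\int_0^T\!\psi(t,\alpha)\Tr[b\rho\theta](t,\alpha^+)\,dt+\int_0^T\!\psi(t,\beta)\Tr[b\rho\theta](t,\beta^-)\,dt-\int_\alpha^\beta\!\psi(0,x)[\rho\theta]_0(x)\,dx
\]
for every $\psi\in C^\infty_c(]-\infty,T[\times\R)$. By Lemma~\ref{l:green} they exist and are given by
\[
\Tr[b\rho\theta](\cdot,\alpha^+)=\tau_\theta(\cdot,\alpha),\qquad
\Tr[b\rho\theta](\cdot,\beta^-)=\tau_\theta(\cdot,\beta),\qquad
[\rho\theta]_0=-\tau_\theta(0,\cdot).
\]
The traces $\Tr[b\rho]$ and $[\rho]_0$ correspond to $\theta\equiv1$. The following is~\cite[Definition 2.7]{DMS}.

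\begin{definition}\label{d:ibvp}
A function $\theta\in L^\infty(\Omega)$ is a solution of~\eqref{e:ibvp} if it satisfies~\eqref{e:weak} and
\[
\begin{aligned}
\Tr[b\rho\theta](\cdot,\alpha^+)&=\Tr[b\rho](\cdot,\alpha^+)\,\bar\theta &&\text{a.e.\ where }\Tr[b\rho](\cdot,\alpha^+)<0,\\
\Tr[b\rho\theta](\cdot,\beta^-)&=\Tr[b\rho](\cdot,\beta^-)\,\underline\theta &&\text{a.e.\ where }\Tr[b\rho](\cdot,\beta^-)<0,\\
[\rho\theta]_0&=[\rho]_0\,\theta_0 &&\text{a.e.\ on }]\alpha,\beta[.
\end{aligned}
\]
\end{definition}

We collect the data in one function $g\in L^\infty(\partial\Omega)$, equal to $\bar\theta$, $\underline\theta$, $\theta_0$ and $0$ on the sides $\{x=\alpha\}$, $\{x=\beta\}$, $\{t=0\}$ and $\{t=T\}$, respectively. Then $\|g\|_{L^\infty}$ is the right hand side of~\eqref{e:max}. In view of~\eqref{e:sign}, the three conditions in Definition~\ref{d:ibvp} amount to
\begin{equation}\label{e:bc}
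\tau_\theta=g\,\tau\qquad\text{a.e.\ on }\Gamma\cup\{t=0\}.
\end{equation}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Each half of the theorem follows from one choice of test function in Lemma~\ref{l:green} with $\theta\equiv1$, that is, in the identity
\begin{equation}\label{e:basic}
\int_\Omega\rho\,L\psi\,dx\,dt=\int_{\partial\Omega}\psi\,\tau\,ds\qquad\text{for every }\psi\in\mathrm{Lip}(\bar\Omega).
\end{equation}

\subsection{Existence}

\begin{proposition}\label{p:ex}
Let $g\in L^\infty(\partial\Omega)$ and $M:=\|g\|_{L^\infty}$. There is a Borel function $w:\bar\Omega\to[-M,M]$ such that $w=g$ a.e.\ on $\Gamma$ and
\begin{equation}\label{e:w}
\int_\Omega\rho w\,L\psi\,dx\,dt=\int_{\partial\Omega}\psi\,w\,\tau\,ds\qquad\text{for every }\psi\in\mathrm{Lip}(\bar\Omega).
\end{equation}
\end{proposition}
\begin{proof}
Let $\mu$ be the finite measure on $\bar\Omega$ which equals $\rho\,dx\,dt$ on $\Omega$ and $\tau^+ds$ on $\partial\Omega$. Define the linear map $A:\mathrm{Lip}(\bar\Omega)\to L^1(\mu)$ by
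\[
A\psi:=-L\psi\ \text{ on }\Omega,\qquad A\psi:=\psi\ \text{ on }\partial\Omega .
\]
Then~\eqref{e:basic} reads $\int_{\partial\Omega}\psi\,\tau^-ds=\int A\psi\,d\mu$. We apply this to $|\psi|$. Since $\nabla|\psi|=\mathrm{sgn}(\psi)\nabla\psi$ a.e., we have $A|\psi|\le|A\psi|$ $\mu$-a.e., and so
\[
\Big|\int_{\partial\Omega}g\,\psi\,\tau^-ds\Big|\le M\int_{\partial\Omega}|\psi|\,\tau^-ds=M\int A|\psi|\,d\mu\le M\|A\psi\|_{L^1(\mu)} .
\]
Thus $A\psi\mapsto\int_{\partial\Omega}g\psi\tau^-ds$ is a well defined linear functional of norm at most $M$ on the range of $A$. By the Hahn--Banach Theorem and the duality $L^1(\mu)^*=L^\infty(\mu)$, there is a Borel function $w:\bar\Omega\to[-M,M]$ such that $\int w\,A\psi\,d\mu=\int_{\partial\Omega}g\psi\tau^-ds$, that is
\[
\int_\Omega\rho w\,L\psi\,dx\,dt=\int_{\partial\Omega}\psi\,(w\tau^+-g\tau^-)\,ds\qquad\text{for every }\psi\in\mathrm{Lip}(\bar\Omega).
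\]
Since $\mu(\Gamma)=0$, we may redefine $w:=g$ on $\Gamma$, and this gives~\eqref{e:w}.
\end{proof}

Let $\theta$ be the restriction of $w$ to $\Omega$. It satisfies~\eqref{e:max} and, by~\eqref{e:w}, also~\eqref{e:weak}. Comparing~\eqref{e:w} with~\eqref{e:green} we find $\tau_\theta=w\tau$. Hence $\tau_\theta=g\tau$ a.e.\ on $\{\tau\le0\}$, which by~\eqref{e:sign} implies~\eqref{e:bc}. This proves the existence part of Theorem~\ref{t:main}.

\subsection{Uniqueness}
By~\eqref{e:bc} and linearity, the difference $\theta:=\theta_1-\theta_2$ of two solutions satisfies the hypotheses of the following proposition, which therefore completes the proof of Theorem~\ref{t:main}.

\begin{proposition}\label{p:un}
If $\theta\in L^\infty(\Omega)$ satisfies~\eqref{e:weak} and $\tau_\theta=0$ a.e.\ on $\Gamma$, then $\rho\theta=0$ a.e.\ on $\Omega$.
\end{proposition}
\begin{proof}
Set $P:=Q_\theta$. Since $\partial_sP=0$ a.e.\ on $\Gamma$, Lemma~\ref{l:sard} applied along $\partial\Omega$ gives a Borel set $N\subseteq\R$ such that
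\[
P(\Gamma)\subseteq N,\qquad\Leb^1(N)=0 .
\]
{\sc Step 1:} we show that $\rho\theta=0$ a.e.\ on $\{P\in N\}$. For every $t$, the function $P(t,\cdot)$ maps the set $\{x:P(t,x)\in N\}$ into $N$. By Lemma~\ref{l:sard} its derivative vanishes a.e.\ on that set. Since $\partial_xP=\rho\theta$, the claim follows from Fubini's Theorem.

\noindent{\sc Step 2:} we show that $\rho=0$ a.e.\ on $\{P\notin N\}$. Let $f\in C^1(\R)$, $f\ge0$, and set $\psi:=(t-T)f(P)$. By~\eqref{e:pot} we have $LP=0$ a.e., and hence $L\psi=f(P)$ a.e. Since $\psi\tau\le0$ on $\partial\Omega\setminus\Gamma$, identity~\eqref{e:basic} yields
\begin{equation}\label{e:key}
\int_\Omega\rho\,f(P)\,dx\,dt\le T\int_\Gamma f(P)\,|\tau|\,ds .
\end{equation}
Fix a compact set $K\subseteq\R\setminus N$ and apply~\eqref{e:key} to smooth functions $0\le f_n\le1$ converging pointwise to $\one_K$. Since $P(\Gamma)\cap K=\emptyset$, dominated convergence gives $\int_{\{P\in K\}}\rho\,dx\,dt=0$. The finite Borel measure $B\mapsto\int_{\{P\in B\}}\rho\,dx\,dt$ on $\R$ is inner regular, so it vanishes on $\R\setminus N$. As $\rho\ge0$, this proves the claim.

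The two steps together give $\rho\theta=0$ a.e.\ on $\Omega$.
\end{proof}

\section{Comparison principle and trace renormalization}\label{s:cons}

Let $\nu$ be the measure on $\bar\Omega$ which equals $\rho\,dx\,dt$ on $\Omega$ and $|\tau|\,ds$ on $\partial\Omega$, and let $V$ be the space of all $w\in L^\infty(\nu)$ satisfying~\eqref{e:w}. If $w\in V$ vanishes on $\Gamma$, then $\rho w=0$ on $\Omega$ by Proposition~\ref{p:un}, and hence $w\tau=0$ on $\partial\Omega$ by~\eqref{e:w}. Together with Proposition~\ref{p:ex}, this shows that every $g\in L^\infty(\Gamma)$ has exactly one extension $Sg\in V$. The map $S:L^\infty(\Gamma)\to L^\infty(\nu)$ is linear, $\|S\|\le1$ and $S1=1$. Also, by Theorem~\ref{t:main} every solution $\theta$ with data $g$ satisfies $\rho\theta=\rho\,Sg$ a.e.\ on $\Omega$.

\subsection{Proof of Corollary~\ref{c:comp}}
If $0\le g\le M$, then $|M-Sg|=|S(M-g)|\le M$, so $Sg\ge0$. By linearity $S$ is order preserving, and the corollary follows. \qed

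\subsection{Trace renormalization property}
The next statement contains~\cite[Lemma 4.1 and Theorem 4.2]{DMS}.

\begin{theorem}\label{t:renorm}
In the setting of Theorem~\ref{t:main}, let $\theta$ be a solution of~\eqref{e:ibvp}. There is $\hat\theta\in L^\infty(\partial\Omega)$ such that, for every $q\in C^0(\R)$, the function $q(\theta)$ satisfies~\eqref{e:weak} and $\tau_{q(\theta)}=q(\hat\theta)\,\tau$ a.e.\ on $\partial\Omega$. In particular, $\tau_\theta=\hat\theta\tau$ and $|\tau_\theta|\le\|\theta\|_{L^\infty}|\tau|$ a.e.
\end{theorem}
\begin{proof}
{\sc Step 1:} we show that $w:=S\one_E$ is a characteristic function for every Borel set $E\subseteq\Gamma$. Let $P:=Q_w$, so that $\partial_xP=\rho w$ and $\partial_sP=w\tau$. By Lemma~\ref{l:sard}, $P(\Gamma\setminus E)$ is contained in a negligible Borel set $N$. By the same lemma, $\partial_xP$ and $\partial_sP$ vanish a.e.\ where $P\in N$. Thus $w=0$ $\nu$-a.e.\ on $\{P\in N\}$.

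For $f\in C^1(\R)$, identity~\eqref{e:basic} with test function $f(P)\psi$ shows that $f(P)$ satisfies~\eqref{e:w}. For fixed $\psi$, both sides of this equality are integrals of $f$ against finite signed measures on $\R$, so it extends to bounded Borel functions $f$. Therefore $v:=\one_{\R\setminus N}(P)$ belongs to $V$. On $\Gamma$ we have $v\le\one_E\le1$, and since $S$ is order preserving we get $v\le w\le1$. Thus $w=1$ $\nu$-a.e.\ on $\{P\notin N\}$.

\noindent{\sc Step 2:} we conclude. If $E_1,\dots,E_k$ is a Borel partition of $\Gamma$, then the $S\one_{E_i}$ are characteristic functions with sum $1$. It follows that $S(q(g))=q(Sg)$ for simple functions $g$ and, by uniform approximation, for every $g\in L^\infty(\Gamma)$. Hence $q(Sg)\in V$, and we can take as $\hat\theta$ the restriction of $Sg$ to $\partial\Omega$. The last two assertions follow by choosing $q(y)=y$ and $q(y)=(|y|-\|\theta\|_{L^\infty})^+$, respectively.
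\end{proof}

\end{document}
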